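\documentclass[11pt]{article}
\usepackage{latexsym,amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Parabolic power concavity\\ without boundary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ishige and Salani on the space-time power concavity of solutions of
$\partial_t u=\Delta u+f(x,t,u,\nabla u)$ in a bounded convex domain, with zero initial and boundary values.
One elementary computation at a maximum of the concavity defect treats interior and boundary points together.
It also shows that the structure condition on $f$ suffices for every positive solution.
The assumptions of boundary growth, monotonicity in time and validity of a comparison principle are not needed.
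\end{abstract}

\section{Introduction}
Let $\Omega$ be a bounded convex domain in ${\bf R}^n$, $n\ge 1$, and put $D:=\Omega\times(0,\infty)$.
We study the problem
\begin{equation}
\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u+f(x,t,u,\nabla u) & \mbox{in}\quad D,\vspace{3pt}\\
u=0 & \mbox{on}\quad\partial D,
\end{array}
\right.
\end{equation}
where $f\ge 0$ is continuous in $D\times{\bf R}\times{\bf R}^n$.
The set $\partial D$ consists of the lateral boundary and $\overline{\Omega}\times\{0\}$.
Solutions are always understood to belong to $C^{2,1}(D)\cap C(\overline{D})$.
The question is whether a power of $u$ is concave jointly in $x$ and a power of $t$.
For example, when $f\equiv 1$ the function $\sqrt{u(x,t^2)}$ is concave.

\begin{definition}
\label{Def:1.1}
Let $\alpha,p>0$. A function $u\ge 0$ on $\overline{D}$ is called $\alpha$-parabolically $p$-concave if
$u(x,\tau^{1/\alpha})^p$ is a concave function of $(x,\tau)\in\overline{D}$.
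\end{definition}

For elliptic equations, questions of this kind are classically answered by the concavity maximum principles of
Korevaar~\cite{Ko} and Kennington~\cite{Ke1}, or by the envelope method of Alvarez, Lasry and Lions~\cite{ALL}.
See \cite{Ka} and \cite{Z} for surveys, and \cite{Ko,Ke2} for early parabolic results.
Definition~\ref{Def:1.1} is due to Ishige and Salani~\cite{IS1}, whose main result is the following.
(The envelopes $u_{\alpha,p,\lambda}$ and $u_{\alpha,p}$ and the comparison principle (WCP) are defined in Section~2.
We cite \cite{IS1} by the numbering of its arXiv version.)

\begin{theorem}[{\cite[Theorem~3.1]{IS1}}]
\label{Thm:IS}
Let $0<p<1$ and $1/2\le\alpha\le 1$, and let $u$ be a solution of \eqref{eq:P}. Suppose that
\begin{itemize}
\item[{\rm (i)}] $\partial_t u\ge 0$ in $D$;
\item[{\rm (ii)}] $\rho^{-1}u(x+\rho\nu,\rho^{1/\alpha})^p\to\infty$ as $\rho\to 0+$ for all $x\in\overline{\Omega}$ and $y\in\Omega$,
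where $\nu=(y-x)/|y-x|$ if $y\ne x$ and $\nu=0$ if $y=x$;
\item[{\rm (iii)}] for each $\theta\in{\bf R}^n$, the function
$$
g_\theta(x,\tau,r):=r^{3-1/p}f(x,\tau^{1/\alpha},r^{1/p},r^{1/p-1}\theta)
$$
is concave in $D\times(0,\infty)$.
\end{itemize}
Then every envelope $u_{\alpha,p,\lambda}$, $\lambda\in\Lambda_{n+1}$, is a viscosity subsolution of the equation in \eqref{eq:P} and vanishes on $\partial D$.
If moreover {\rm (WCP)} holds, then $u=u_{\alpha,p}$ in $\overline{D}$, and $u$ is $\alpha$-parabolically $p$-concave.
\end{theorem}

The proof in \cite{IS1} first uses (ii) and the Hopf lemma to show that the points realizing the envelope lie in $D$.
It then constructs a test function touching the envelope, and concludes by (WCP).
The extensions to Minkowski convolutions in \cite{IS2} and to fully nonlinear equations in \cite{ILS} follow this scheme and retain assumptions of type (i) and (ii).
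Gallo, Moraschi and Squassina~\cite{GMS} obtained results of the same kind from a concavity maximum principle, and theirs is the approach closest to ours.
They work in domains with the interior sphere property and analyze the boundary separately, by means of Hopf lemmas and comparison principles.

In this paper we show that no separate analysis of the boundary is necessary.
Our main result, Theorem~\ref{Thm:main}, says that \emph{under condition {\rm (iii)} alone, every positive solution of \eqref{eq:P} is $\alpha$-parabolically $p$-concave and nondecreasing in time.}
All the assertions of Theorem~\ref{Thm:IS} follow at once, even without (WCP).
Here is a sample consequence.

\begin{theorem}
\label{Thm:app}
Let $0\le\gamma<1$ and $1\le q\le\infty$. Let $a>0$ be a function in $\Omega$ such that $a^q$ is concave if $q<\infty$, and $a$ is constant if $q=\infty$.
Then every positive solution of
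\begin{equation}
\label{eq:LE}
\partial_t u=\Delta u+a(x)u^\gamma\quad\mbox{in}\quad D,\qquad u=0\quad\mbox{on}\quad\partial D
\end{equation}
is $\alpha$-parabolically $p$-concave for $p=(1-\gamma)/(2+1/q)$ and all $\alpha\ge 1/2$.
If $\gamma=0$, every solution is positive.
\end{theorem}
The cases $\gamma=0$ and $a\equiv 1$ correspond to \cite[Theorems~1.2 and 5.2]{IS1}, where the domain and the exponent have to be approximated.
The same exponent is obtained in \cite[Theorem~1.3]{GMS}, assuming the interior sphere property, $C^1$ regularity in $x$ up to $\partial\Omega$, and $\inf a>0$.
\vspace{5pt}

The idea of our proof is as follows. Put $v(x,\tau)=u(x,\tau^{1/\alpha})^p$ and consider a segment on which the concavity of $v$ fails the most.
In the second derivative test, we move each endpoint by an amount proportional to the value of $v$ there.
\emph{An endpoint on $\partial D$ has value zero, so it does not move.}
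The variation is therefore admissible wherever the endpoints lie, and the equation is never used on $\partial D$.
Since $f\ge 0$, Jensen's inequality remains valid when the boundary term is omitted.

Several ingredients are borrowed. The two-point function is Korevaar's~\cite{Ko}, and the use of unequal displacements is Kennington's~\cite{Ke1}.
Displacements proportional to the values of $v$ are used, at interior points, in \cite[(3.21)]{IS1}.
Inequality \eqref{eq:CS} below is a form of \cite[(3.35)]{IS1}, and the equation for $v$ appears in \cite{ILS}.
When one endpoint is fixed, our argument amounts to comparing $v$ with a dilation of itself, as in classical proofs of starshapedness (see \cite{Ka}).
What we add is that the same variation covers the boundary case, and that a one-sided constraint on the times makes (i) unnecessary.
To our knowledge these two observations are new.
The resulting proof uses only the first and second derivative tests and the inequalities of Jensen and Cauchy--Schwarz.
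\vspace{5pt}

Section~2 contains the remaining definitions and an elementary lemma.
Section~3 contains the main theorem, its proof, and the deduction of Theorem~\ref{Thm:IS}.
Theorem~\ref{Thm:app} is proved in Section~4, where we also comment on the hypotheses.

\section{Preliminaries}
We begin with the terms that occur in Theorem~\ref{Thm:IS}. They are not used in the proof of the main theorem.
Let $\Lambda_{n+1}$ be the set of $\lambda\in(0,1)^{n+1}$ with $\sum_i\lambda_i=1$.
For $u\ge 0$ on $\overline{D}$ and $\lambda\in\Lambda_{n+1}$, put
\begin{equation}
\label{eq:env}
u_{\alpha,p,\lambda}(x,t):=\sup\biggl(\,\sum_{i=1}^{n+1}\lambda_i u(y_i,s_i)^p\biggr)^{1/p},
\qquad
u_{\alpha,p}:=\sup_{\lambda\in\Lambda_{n+1}}u_{\alpha,p,\lambda},
\end{equation}
where the first supremum is over all $(y_i,s_i)\in\overline{D}$ with $\sum_i\lambda_iy_i=x$ and $\sum_i\lambda_is_i^\alpha=t^\alpha$.

An upper semicontinuous function $w$ in $D$ is a \emph{viscosity subsolution} of the equation in \eqref{eq:P} if
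$\partial_t\phi\le\Delta\phi+f(x,t,\phi,\nabla\phi)$ at every point of $D$ where a $C^{2,1}$ function $\phi$ touches $w$ locally from above.
Condition (WCP) requires that a nonnegative viscosity subsolution in $C(\overline{D})$ lie below a nonnegative classical solution of the equation in $\overline{D}$ whenever it does so on $\partial D$.
\vspace{5pt}

The only auxiliary fact we need concerns nonnegative concave functions.
\begin{lemma}
\label{Lem:2.1}
Let $G=G(x,\tau,r)$ be nonnegative and concave in $U:=D\times(0,\infty)$, and set $G:=0$ on $\partial U$. Then
\begin{itemize}
\item[{\rm (a)}] $G$ is concave in $\overline{U}$;
\item[{\rm (b)}] in $U$, $G$ is nondecreasing in $\tau$ and $G/r^2$ is nonincreasing in $r$.
\end{itemize}
\end{lemma}
{\bf Proof.}
The concavity inequality is clear for two points of $U$ and for two points of $\partial U$.
If $P\in U$ and $Q\in\partial U$, then $\psi(s):=G((1-s)P+sQ)$ is nonnegative and concave on $[0,1)$.
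Hence $\psi(s)\ge(1-s/s')\psi(0)$ for $0<s<s'<1$, and letting $s'\to 1$ gives (a).

A nonnegative concave function on $(0,\infty)$ is nondecreasing, which gives the first part of (b).
By (a) and $G(x,\tau,0)=0$, the nonnegative function $G/r$ is nonincreasing in $r$, and hence so is $G/r^2$.
$\Box$

\section{Main theorem}
We now prove the following strengthening of Theorem~\ref{Thm:IS}.
\begin{theorem}
\label{Thm:main}
Let $0<p\le 1$ and $1/2\le\alpha\le 1$, and assume condition~{\rm (iii)} of Theorem~{\rm\ref{Thm:IS}}.
If $u$ is a solution of \eqref{eq:P} with $u>0$ in $D$, then $u$ is $\alpha$-parabolically $p$-concave in $\overline{D}$ and nondecreasing in $t$.
\end{theorem}
{\bf Proof.}
Put $v(x,\tau):=u(x,\tau^{1/\alpha})^p$ and $\beta:=1/\alpha-1\in[0,1]$.
Then $v\in C^{2,1}(D)\cap C(\overline{D})$ is positive in $D$ and zero on $\partial D$. With $\tau=t^\alpha$, we have
$$
\partial_t u=\frac{\alpha}{p}\,\tau^{-\beta}v^{1/p-1}\partial_\tau v,\qquad
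\nabla u=\frac1p\,v^{1/p-1}\nabla v,
$$
$$
\Delta u=\frac1p\,v^{1/p-1}\Delta v+\frac1p\Bigl(\frac1p-1\Bigr)v^{1/p-2}|\nabla v|^2.
$$
Multiplying the equation by $pv^{3-1/p}$, we obtain
\begin{equation}
\label{eq:v}
-v^2\Delta v=G_{\nabla v}(x,\tau,v)-\alpha\tau^{-\beta}v^2\partial_\tau v\qquad\mbox{in}\quad D,
\end{equation}
where
$$
G_\xi(x,\tau,r):=\Bigl(\frac1p-1\Bigr)|\xi|^2r+p\,g_{\xi/p}(x,\tau,r).
$$
For each $\xi\in{\bf R}^n$, the function $G_\xi$ is nonnegative and concave in $U$.
We extend it by zero to $\partial U$, as in Lemma~\ref{Lem:2.1}.

Fix $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=1$, and fix $\epsilon,T>0$.
Consider the function
$$
\Phi:=\lambda_1v(z_1)+\lambda_2v(z_2)-v(z_0)-\epsilon\tau_0
$$
on the compact set of triples of points $z_i=(x_i,\tau_i)\in\overline{D}$, $i=0,1,2$, such that
\begin{equation}
\label{eq:K}
x_0=\lambda_1x_1+\lambda_2x_2,\qquad \lambda_1\tau_1+\lambda_2\tau_2\le\tau_0\le T.
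\end{equation}
It suffices to prove that $\Phi\le 0$. Indeed, after letting $\epsilon\to 0$ and $T\to\infty$,
the choice $\tau_0=\lambda_1\tau_1+\lambda_2\tau_2$ gives the concavity of $v$, and the choice $z_1=z_2$ gives its monotonicity in $\tau$.

Suppose that $\Phi$ has a positive maximum, attained at $(z_0,z_1,z_2)$. Put
$$
v_i:=v(z_i),\qquad v_*:=\lambda_1v_1+\lambda_2v_2,\qquad I:=\{i\in\{1,2\}:z_i\in D\}.
$$
Then $v_*>v_0\ge 0$, and $v_i=0$ for $i\in\{1,2\}\setminus I$. Hence $I$ is not empty.
By \eqref{eq:K} and the convexity of $\Omega$, it follows that $z_0\in D$. In particular $0<v_0<v_*$.

For $i\in I$ and small $h\in{\bf R}^n$ and $s>0$, each of the following three changes preserves the constraints, and so cannot increase $\Phi$:
$$
\begin{array}{lll}
(x_i,x_0)\to(x_i+h,\,x_0+\lambda_ih), & \mbox{whence} & \nabla v(z_i)=\nabla v(z_0);\vspace{3pt}\\
\tau_i\to\tau_i-s, & \mbox{whence} & \partial_\tau v(z_i)\ge 0;\vspace{3pt}\\
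(\tau_i,\tau_0)\to(\tau_i-s,\,\tau_0-\lambda_is), & \mbox{whence} & \partial_\tau v(z_i)\ge\partial_\tau v(z_0)+\epsilon.
\end{array}
$$
Set $G:=G_{\nabla v(z_0)}$ and $\sigma:=\min_{i\in I}\partial_\tau v(z_i)$. Thus $\sigma\ge 0$ and $\sigma>\partial_\tau v(z_0)$.

Next we make the change
$$
(x_1,x_2,x_0)\to(x_1+v_1h,\ x_2+v_2h,\ x_0+v_*h).
$$
It preserves the constraints for small $h\in{\bf R}^n$, because a point $z_i\in\partial D$ has $v_i=0$ and stays fixed.
Therefore $\sum_{i\in I}\lambda_iv(x_i+v_ih,\tau_i)-v(x_0+v_*h,\tau_0)$ has a local maximum at $h=0$.
Its Laplacian with respect to $h$ is nonpositive there, and together with \eqref{eq:v} this gives
\begin{equation}
\label{eq:second}
\begin{split}
-v_*^2\Delta v(z_0)
&\le-\sum_{i\in I}\lambda_iv_i^2\Delta v(z_i)\\
&\le\sum_{i\in I}\lambda_iG(z_i,v_i)-\alpha\sigma\sum_{i\in I}\lambda_i\tau_i^{-\beta}v_i^2.
\end{split}
\end{equation}
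We estimate the last two sums. Since $G=0$ on $\partial U$, Lemma~\ref{Lem:2.1} and \eqref{eq:K} yield
\begin{equation}
\label{eq:J}
\sum_{i\in I}\lambda_iG(z_i,v_i)=\sum_{i=1}^2\lambda_iG(z_i,v_i)
\le G(x_0,\lambda_1\tau_1+\lambda_2\tau_2,v_*)\le G(z_0,v_*).
\end{equation}
Since $0\le\beta\le 1$, the function $\tau^\beta$ is nonnegative, concave and nondecreasing on $[0,\infty)$, and so
$\sum_{i\in I}\lambda_i\tau_i^\beta\le\tau_0^\beta$. The Cauchy--Schwarz inequality then yields
\begin{equation}
\label{eq:CS}
v_*^2=\biggl(\,\sum_{i\in I}\lambda_iv_i\biggr)^2\le\tau_0^\beta\sum_{i\in I}\lambda_i\tau_i^{-\beta}v_i^2.
\end{equation}
Insert \eqref{eq:J} and \eqref{eq:CS} into \eqref{eq:second}, using $\sigma\ge 0$, and divide by $v_*^2$. We find
$$
-\Delta v(z_0)\le\frac{G(z_0,v_*)}{v_*^2}-\alpha\tau_0^{-\beta}\sigma
<\frac{G(z_0,v_0)}{v_0^2}-\alpha\tau_0^{-\beta}\partial_\tau v(z_0),
$$
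where the strict inequality follows from $v_*>v_0>0$, Lemma~\ref{Lem:2.1}~(b) and $\sigma>\partial_\tau v(z_0)$.
By \eqref{eq:v}, the right-hand side equals $-\Delta v(z_0)$. This contradiction proves that $\Phi\le 0$.
$\Box$
\vspace{8pt}

\noindent
{\bf Proof of Theorem~\ref{Thm:IS}.}
By (i) and the initial condition, $u\ge 0$. For $x\in\Omega$, condition (ii) with $y=x$ shows that $u(x,t)>0$ for small $t>0$, and by (i) the same holds for all $t>0$.
Hence Theorem~\ref{Thm:main} applies, and $u$ is $\alpha$-parabolically $p$-concave.

Jensen's inequality in \eqref{eq:env} now gives $u_{\alpha,p,\lambda}\le u$, and the choice $(y_i,s_i)=(x,t)$ gives the reverse inequality. Thus
$$
u_{\alpha,p,\lambda}=u_{\alpha,p}=u\quad\mbox{in}\quad\overline{D}\qquad\mbox{for all}\quad\lambda\in\Lambda_{n+1}.
$$
Finally, $u$ vanishes on $\partial D$ and is a viscosity subsolution: where $\phi$ touches $u$ from above, we have
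$\partial_t\phi=\partial_tu$, $\nabla\phi=\nabla u$ and $\Delta\phi\ge\Delta u$.
All the assertions follow, whether or not (WCP) holds.
$\Box$

\section{Applications}
Because Theorem~\ref{Thm:main} asks nothing of $u$ except positivity, applying it reduces to checking condition~(iii).
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Thm:app}.}
Take $f=a(x)|u|^\gamma$ and $\alpha=1/2$. Since $(1-\gamma)/p=2+1/q$, we have
$$
g_\theta(x,\tau,r)=r^{1-1/q}a(x).
$$
For $q=\infty$ this function is linear. For $q<\infty$ it is a weighted geometric mean of the positive concave functions $r$ and $a^q$, and hence is concave.
By Theorem~\ref{Thm:main}, $v(x,\tau)=u(x,\tau^2)^p$ is concave, and nondecreasing in $\tau$.
For $\alpha\ge 1/2$ the function $\tau^{1/(2\alpha)}$ is concave, and so $u(x,\tau^{1/\alpha})^p=v(x,\tau^{1/(2\alpha)})$ is concave too.

Let $\gamma=0$, and let $u$ be any solution. Since $\partial_tu-\Delta u=a>0$, the minimum of $u$ on $\overline{\Omega}\times[0,T]$ is not attained in $\Omega\times(0,T]$.
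Hence this minimum is zero, and $u>0$ in $D$.
$\Box$
\vspace{5pt}

We close by comparing the hypotheses of Theorems~\ref{Thm:IS} and \ref{Thm:main}.
\begin{remark}
{\rm
(a) Condition (ii) fails in the basic example $f\equiv 1$, $\alpha=p=1/2$.
There $u\le t$ by the maximum principle, so the quotient in (ii) is at most $1$.
\vspace{3pt}
\newline
(b) Condition (WCP) fails for \eqref{eq:LE} with $a\equiv 1$ and $0<\gamma<1$, since this problem has both the zero solution and a positive one (see \cite[Theorem~5.2]{IS1}).
Theorem~\ref{Thm:main} applies directly to this example and to the one in (a).
\vspace{3pt}
\newline
(c) Positivity is necessary for the conclusion unless $u\equiv 0$, because a nonnegative concave function on $\overline{D}$ that vanishes at a point of $D$ vanishes identically.
Thus, under (iii), a nonnegative solution $u\not\equiv 0$ of \eqref{eq:P} is $\alpha$-parabolically $p$-concave if and only if it is positive in $D$.
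}
\end{remark}

\end{document}
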